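\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\renewcommand\P{\mathbb P}
\newcommand\B{\mathbf B}
\newcommand\mc{\mathcal}
\newcommand\eps{\varepsilon}
\newcommand\oklim{\Delta^{\lim}_{Y_\bullet}}
\newcommand\kf{\kappa_{\mathrm{fib}}}
\newcommand\vf{\operatorname{vol}_{\mathrm{fib}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
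\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Limiting Okounkov bodies with respect to arbitrary flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Hyun, Park and Won computed the dimension and the volume of the limiting Okounkov body of a pseudoeffective divisor when the flag contains a positive volume subvariety. We drop this condition and allow all flags on all birational models. We show that the dimensions which occur form an interval, determine its ends, and compute the infimum of the volumes of the bodies of least dimension. The interval is a point exactly when the divisor is numerically equivalent to an abundant one, and in that case we give the volume for every flag.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. An admissible flag is a chain $Y_\bullet: X=Y_0\supset\dots\supset Y_n$ of irreducible subvarieties, with $Y_i$ of codimension $i$ and smooth at the point $Y_n$. Successive orders of vanishing along the $Y_i$ assign a vector $v_{Y_\bullet}(G)\in\R^n$ to each $\R$-divisor $G$. The Okounkov body $\Delta_{Y_\bullet}(D)$ of a big divisor $D$ is the closure of $\{v_{Y_\bullet}(G)\mid 0\le G\sim_\R D\}$. By Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}, it has dimension $n$ and volume $\vol(D)/n!$, whatever the flag.

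For a pseudoeffective divisor $D$ one considers the limiting Okounkov body
$$\oklim(D)=\bigcap_{\eps>0}\Delta_{Y_\bullet}(D+\eps A),\qquad A\text{ ample}.$$
Let $\nu=\nu(D)$ be the numerical dimension of \cite{BDPP}. A subvariety $V$ of dimension $\nu$ is a \emph{positive volume subvariety} if $\vol^+_{X|V}(D):=\lim_{\eps\to0+}\vol_{X|V}(D+\eps A)$ is positive. Choi, Hyun, Park and Won \cite[Theorem B]{CHPW} showed that if the flag contains such a $V$, then
\begin{equation}\label{chpw}
\begin{gathered}
\oklim(D)\subseteq\{0\}^{n-\nu}\times\R^{\nu},\qquad \dim\oklim(D)=\nu,\\
\vol_{\R^\nu}(\oklim(D))=\frac1{\nu!}\vol^+_{X|V}(D).
\end{gathered}
\end{equation}
Their statement uses a numerical dimension defined by the growth of sections. This was later found to differ from $\nu(D)$ in general, and $\nu(D)$ is the correct reading; see \cite{Les}, \cite{CP}.

Less is known for other flags. Choi--Park \cite{CP} proved that $\nu(D)$ is the largest possible dimension, and Boucksom \cite[Example 4.14]{B} showed that the dimension can drop. It does not drop if the global Okounkov body is polyhedral near $D$ \cite{SS}. On surfaces, Choi--Park--Won \cite{CPW1} described all limiting bodies. They found that a very general infinitesimal flag gives dimension $\max\{0,\kappa_{\max}(D)\}$, where $\kappa_{\max}(D)=\max_{D'\equiv D}\kappa(D')$. This formula fails on threefolds (Example \ref{ex-abelian}).

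In this paper we determine what becomes of \eqref{chpw} when no condition is placed on the flag. A \emph{model} of $X$ is a birational morphism $\mu:X'\to X$ with $X'$ smooth and projective. A \emph{flag over $X$} is an admissible flag on a model, and we put $\oklim(D):=\oklim(\mu^*D)$. A \emph{fibration} is a surjective morphism with connected fibers between smooth projective varieties.

\begin{definition}
Let $D$ be pseudoeffective. A fibration $f:X'\to Z$ on a model $\mu:X'\to X$ lies \emph{below $D$} if $\mu^*D-f^*B$ is pseudoeffective for some ample $\Q$-divisor $B$ on $Z$. We then also say that $(f,B)$ lies below $D$. Set
\begin{align*}
\kf(D)&:=\max\{\dim Z\mid f\text{ lies below }D\},\\
\vf(D)&:=\sup\{B^{\dim Z}\mid (f,B)\text{ lies below }D,\ \dim Z=\kf(D)\}.
\end{align*}
A fibration below $D$ with $\dim Z=\kf(D)$ is called \emph{maximal}.
\end{definition}

The maximal fibration is unique up to birational equivalence (Lemma \ref{unique}). All volumes in dimension zero are $1$ by convention.

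Let $W\subset X$ be a point, or a smooth complete intersection of dimension $j>0$ of members of one very ample linear system. The blow-up along $W$ has exceptional divisor $W\times\P^{n-j-1}$, where $j=\dim W$. An \emph{infinitesimal flag along $W$} consists of the products of $W$ with the members of a linear flag of $\P^{n-j-1}$, followed by any admissible flag on $W\times\{\mathrm{pt}\}$.

\begin{theoremalpha}\label{A}
For every pseudoeffective $\R$-divisor $D$ on $X$,
$$\{\dim\oklim(D)\mid Y_\bullet\text{ a flag over }X\}=\{j\in\Z\mid \kf(D)\le j\le\nu(D)\}.$$
These values are attained as follows.
\begin{enumerate}
\item Every infinitesimal flag at a very general point gives dimension $\kf(D)$.
\item Let $\kf(D)\le j\le\nu(D)$ and $0<j<n$. Let $W$ be the intersection of $n-j$ very general members of a very ample linear system. For every infinitesimal flag along $W$, all three assertions of \eqref{chpw} hold with $j$ and $W$ in place of $\nu$ and $V$.
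\end{enumerate}
\end{theoremalpha}

Next we measure the smallest bodies. If the affine span of a convex set $\Delta$ is a translate of a rational subspace $L\subseteq\R^n$, we write $\vol_\Z(\Delta)$ for its volume normalized by the lattice $L\cap\Z^n$. For coordinate subspaces this is the Euclidean volume.

\begin{theoremalpha}\label{Bthm}
Let $D$ be a pseudoeffective $\R$-divisor and $k=\kf(D)$. Every $k$-dimensional limiting Okounkov body of $D$ spans a translate of a rational subspace, and
$$\inf\{\vol_\Z(\oklim(D))\mid Y_\bullet\text{ a flag over }X,\ \dim\oklim(D)=k\}=\frac1{k!}\vf(D).$$
\end{theoremalpha}

For big $D$ this is the volume formula of \cite{LM} combined with Fujita approximation. In general the flags of Theorem \ref{A}(1) do not approach the infimum (Example \ref{ex-volume}).

Finally, we identify the divisors for which every flag gives dimension $\nu(D)$, and compute all their volumes. Let $Y_\bullet$ be a flag over $X$, and let $K_0=\C(Z)\subseteq\C(X)$ be the function field of the base of a fibration. Given $K_{i-1}\subseteq\C(Y_{i-1})$, restrict $\ord_{Y_i}$ to $K_{i-1}$. Let $K_i'\subseteq\C(Y_i)$ be the residue field of the restriction, $K_i$ its algebraic closure in $\C(Y_i)$, and $d_i=[K_i:K_i']$. Let $I$ be the set of $i$ for which the restriction is nontrivial, say with value group $e_i\Z$, $e_i>0$. Put
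$$\iota(Y_\bullet):=\prod_{i=1}^n d_i\cdot\prod_{i\in I}e_i,$$
and let $\pr_I:\R^n\to\R^I$ be the coordinate projection.

\begin{theoremalpha}\label{Cthm}
For a pseudoeffective $\R$-divisor $D$ the following are equivalent:
\begin{enumerate}
\item $\dim\oklim(D)=\nu(D)$ for every flag over $X$;
\item $\kf(D)=\nu(D)$;
\item $D\equiv D'$ for an effective $\R$-divisor $D'$ with $\kappa(D')=\nu(D)$.
\end{enumerate}
Suppose that they hold, and define $I$ and $\iota$ by the maximal fibration. Then for every flag over $X$ we have $|I|=\nu(D)$ and
$$\vol_{\R^I}\big(\pr_I\oklim(D)\big)=\frac{\iota(Y_\bullet)}{\nu(D)!}\,\vf(D).$$
\end{theoremalpha}

For flags through a positive volume subvariety, the bodies of abundant divisors were related to the Iitaka fibration in \cite{CPW2}. When $\kf(D)<\nu(D)$ we do not have a formula for each individual flag, and we do not know whether the infimum in Theorem \ref{Bthm} is always attained.

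The proofs start from an estimate for multiplicities on the fibers of the maximal fibration. It uses the differentiation method of Ein--K\"uchle--Lazarsfeld \cite{EKL}, in the form developed for successive minima by Ambro--Ito \cite{AI}. Hwang--Keum \cite{HK} used that method to produce fibrations, and Fulger--Lozovanu \cite{FL} related successive minima to infinitesimal Okounkov bodies of big divisors. For Theorem \ref{Bthm}, a point far out in the body gives a subsheaf of large slope in a direct image restricted to a curve. We move this subsheaf to $Z$, and a Wronskian construction turns its determinant into a divisor below $D$. The restriction result we need is related to Finski's asymptotic Mehta--Ramanathan theorem \cite{Fi}, but it must be uniform as the line bundle varies. Its proof borrows Langer's use of Bogomolov's inequality on a pencil \cite{Lan}.

Section \ref{sec-prelim} develops these tools. Section \ref{sec-main} proves the three theorems, and Section \ref{sec-ex} gives examples.

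\section{Preliminaries}\label{sec-prelim}

Varieties are smooth, projective and irreducible; subvarieties may be singular. We write $D\succeq D'$ if $D-D'$ is pseudoeffective, and we often omit pullbacks to higher models. The image of $H^0(X,L)\to H^0(F,L|_F)$ is denoted by $H^0(X|F,L)$.

An \emph{approximating sequence} for $D$ is a sequence of $\Q$-divisors $L_i$ whose classes tend to that of $D$, with every $L_i-L_{i+1}$ ample. For a big $\Q$-divisor $L$ and divisible $m$, let $M_m(L)$ be $1/m$ times the free part of $|mL|$ on a model resolving the base ideal.

\subsection{Generic points}

We fix a countable algebraically closed field $\K\subset\C$ over which the given varieties, morphisms and line bundles are defined, and we perform resolutions over $\K$. A point is \emph{generic} if it lies in no proper closed subset defined over $\K$. The group $\operatorname{Aut}(\C/\K)$ permutes the generic points transitively. If an irreducible subvariety contains a generic point, then its very general points are generic.

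\begin{lemma}\label{expand}
Let $f:X\to Z$ be surjective, $L$ a line bundle on $X$, and $F$ the fiber over a generic point $z$. Let $z_1,\dots,z_k$ be any local coordinates at $z$. Every $s\in H^0(X,L)$ has an expansion $s=\sum_\alpha z^\alpha s_\alpha$ along $F$, where $s_\alpha\in H^0(X,L)$ and $s_\alpha|_F\ne0$ whenever $s_\alpha\neq0$.
\end{lemma}

\begin{proof}
Near $z$ the sheaf $f_*L$ is locally free and commutes with base change, and its global sections generate a subbundle. Global sections that restrict to a basis of $H^0(X|F,L)$ form a frame of this subbundle. Write $s$ in this frame and expand the coefficients.
\end{proof}

For a $\Q$-divisor $L$ and $t\in\Q_{>0}$, put
$$\B(L;x,t):=\bigcap\{\Supp G\mid 0\le G\sim_\Q L,\ \mult_xG\ge t\},$$
an empty intersection being $X$. For sufficiently divisible $m$, this is the base locus of the sections of $mL$ vanishing to order at least $tm$ at $x$. The next lemma is a form of the differentiation lemma of \cite{EKL}, \cite{AI}.

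\begin{lemma}\label{diff}
If $x,y$ are generic and $y\in\B(L;x,t)$, then $\mult_yG\ge\mult_xG-t$ for every effective $G\sim_\Q L$.
\end{lemma}

\begin{proof}
Write $mG=\operatorname{div}(s)$ with $tm\in\Z$, and assume $q:=\ord_xs>tm$. Let $\mc K_p(x')\subseteq H^0(X,mL)$ be the space of sections of order at least $p$ at $x'$. The spaces $\mc K_q(x')$ and $\mc K_{tm}(x')$ form vector bundles on a dense open set $U$ defined over $\K$. Let $\Gamma\subseteq X\times X$ be the closure of $(x,y)$ over $\K$. It is irreducible and dominates both factors. The condition that all of $\mc K_{tm}(x')$ vanishes at $y'$ is closed and defined over $\K$, so it holds on $\Gamma\cap(U\times X)$.

Extend $s$ to a local section $x'\mapsto s_{x'}$ of $\mc K_q$, and put $S(x',y')=s_{x'}(y')$. Then $S$ has order at least $q$ along the diagonal. Its derivatives in $x'$ of order at most $q-tm$ are therefore sections of $\mc K_{tm}$, and vanish on $\Gamma$. The second projection of $\Gamma$ is generically smooth, so the $x'$-directions span the normal space of $\Gamma$ at a general point. Thus $S$ has order greater than $q-tm$ along $\Gamma$, hence at $(x,y)$. Now restrict to $\{x\}\times X$.
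\end{proof}

\subsection{Intersection numbers}\label{sub-int}

Siu's inequality \cite[Theorem 2.2.15, Example 2.2.33]{Laz} states that for nef $P,Q$ on an $n$-fold,
\begin{equation}\label{siu}
\vol(P-Q)\ge P^n-nP^{n-1}Q.
\end{equation}
In particular, if $P$ is big and $t\ge0$ satisfies $ntP^{n-1}Q\le P^n$, then $P\succeq tQ$.

The number $\nu(D)$ is the largest $j$ for which the positive product $\langle D^j\rangle$ is nonzero. It is unchanged by pullback to a model. Let $H$ be very ample and let $W$ be a very general intersection of $n-j$ members of $|H|$, with $j>0$. For a big $\Q$-divisor $L$, both $\langle L^j\rangle H^{n-j}$ and $\vol_{X|W}(L)$ are the limit of $M_m(L)^jH^{n-j}$ (\cite{BFJ}, \cite[Theorem 2.13]{ELMNP}). With the Khovanskii--Teissier inequalities, this gives
\begin{equation}\label{nu}
\vol^+_{X|W}(D)=\langle D^j\rangle H^{n-j},\quad\text{which is positive exactly when }j\le\nu(D).
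\end{equation}

\begin{lemma}\label{bezout}
Let $M$ be a nef line bundle and $H$ a nef class on $X$. Let $W_1,\dots,W_r$ be distinct irreducible components, of codimension $k\ge1$, of the base locus of a subsystem of $|M|$. If all members have multiplicity at least $q$ along each $W_j$, then $q^k\sum_jH^{n-k}W_j\le M^kH^{n-k}$.
\end{lemma}

\begin{proof}
Intersect $k$ general members one at a time. After each of the first $k-1$ steps, discard the components lying in the base locus. They contain no $W_j$, and by nefness discarding them can only lower the final $H$-degree. Each $W_j$ occurs in the final effective cycle with multiplicity at least $q^k$.
\end{proof}

A class is \emph{movable} if it lies in the closed cone spanned by linear systems without fixed components.

\begin{lemma}\label{perturb}
Given $k\ge2$ and $R\geq1$, there is a constant $c(k,R)$ with the following property. Let $A$ be ample and $P,Q$ movable on a $k$-fold. Then $\vol(A+P)\ge PA^{k-1}$. If $PA^{k-1}$ and $QA^{k-1}$ are less than $RA^k$, then for $0\le t\le1$,
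$$\vol\big((1-t)A+t(P-Q)\big)\ge A^k+kt(P-Q-A)A^{k-1}-c(k,R)\,t^2A^k.$$
\end{lemma}

\begin{proof}
By continuity, assume that $P,Q$ are pushforwards of nef classes on a model. Pushforward does not decrease volumes, so we may work on that model with $P,Q$ nef and $A$ nef and big. The first claim is then clear. By \eqref{siu} we have $kRA\succeq P$ and $kRA\succeq Q$, so every top product of $A,P,Q$ lies in $[0,(kR)^kA^k]$. Apply \eqref{siu} to $(1-t)A+tP$ and $tQ$, and expand in $t$.
\end{proof}

\subsection{The maximal fibration}

\begin{lemma}\label{unique}
Every fibration below $D$ factors rationally through any maximal one.
\end{lemma}

\begin{proof}
Let $(f_1,B_1)$ and $(f_2,B_2)$ lie below $D$ on a common model, with bases $Z_1,Z_2$. Resolve the Stein factorization of $(f_1,f_2)$ to obtain a fibration with base $Z_3$. The class $(B_1+B_2)/2$ is big on $Z_3$, so this fibration lies below $D$. If $f_1$ is maximal, then $Z_3\to Z_1$ is generically finite with connected fibers, hence birational.
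\end{proof}

\begin{proposition}\label{weak}
Let $(L_i)$ be an approximating sequence for a pseudoeffective divisor $D$. There is a fibration $g$ below $D$ with the following property. If $x$ is generic and $t\in\Q_{>0}$, then for $i\gg0$ the set $\B(L_i;x,t)$ contains the image in $X$ of the fiber of $g$ through $x$.
\end{proposition}

\begin{proof}
The sets $\B_i(x,t):=\B(L_i;x,t)$ increase with $i$ and with $t$. Put
$$d:=\min_t\max_i\dim_x\B_i(x,t),$$
and let the minimum be attained at $t=c$. These data do not depend on the generic point $x$. If $d=n$, take $g$ constant. So assume $k:=n-d\ge1$. Call an irreducible $d$-dimensional subvariety $W\ni x$ \emph{persistent at $x$} if, for every $t$, it lies in $\B_i(x,t)$ for $i\gg0$.

\emph{Step 1: a persistent subvariety exists.} For $t\le c/2$, let $\mc S_t$ be the set of irreducible $d$-dimensional subvarieties through $x$ that lie in some $\B_i(x,t)$. These sets are nonempty and shrink as $t$ decreases, so it suffices to show that $\mc S_{c/2}$ is finite. Any $r$ of its elements are components of $\B_i(x,c)$ for large $i$. By Lemma \ref{diff}, sections of $mL_i$ of order at least $cm$ at $x$ have order at least $cm/2$ along each of them. Fix a very ample $H$ with $H-L_1$ ample, and multiply these sections by the free system $|m(H-L_i)|$. Lemma \ref{bezout} gives $r\le(2/c)^kH^n$.

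\emph{Step 2: construction of $g$.} Let $W$ be persistent at $x$ and let $y\in W$ be very general. For large $i$, the only component of $\B_i(x,c)$ through $y$ is $W$. If $W'$ is persistent at $y$, then Lemma \ref{diff} gives
$$W'\subseteq\B_i(y,c/2)\subseteq\B_i(x,c)\qquad(i\gg0),$$
so $W'=W$. By conjugation, every generic $x$ has exactly one persistent subvariety $W_x$, and $W_y=W_x$ for very general $y\in W_x$.

The Hilbert point of $W_x$ is fixed by $\operatorname{Aut}(\C/\K(x))$. Hence $x\mapsto[W_x]$ is a rational map defined over $\K$. Resolve it and its image to obtain $g:X'\to T$. Generic points are dense in the fiber over $g(x)$, and each such point $y$ lies in $W_y=W_x$. Conversely, very general points of $W_x$ lie in this fiber. So the fiber is the strict transform of $W_x$, and $g$ is a fibration with $\dim T=k$.

\emph{Step 3: $g$ lies below $D$.} Fix very ample divisors $B$ on $T$ and $H$ on $X'$. Take $i$ with $W_x\subseteq\B_i(x,c/2)$, and let $M=M_m(L_i)$ on a model over $X'$, with $m$ sufficiently divisible. Put $s_j=M^{n-j}(g^*B)^j>0$ for $0\le j\le k$. The positive constants $c_1,c_2$ below are independent of $i$ and $m$.

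The sections of order at least $cm$ at $x$ form a subsystem of $|mM|$. As the fixed part misses $x$, the fiber $F$ through $x$ is a component of its base locus, with multiplicity at least $cm/2$. Lemma \ref{bezout} gives
$$s_0\ge(c/2)^kM^dF=c_1s_k.$$
Now apply \eqref{siu} to $M$ and $g^*B$ on the intersection of $k-1$ general members of $g^*|B|$, and intersect with $H^d$. This yields
$$\frac{s_{k-1}}{(d+1)s_k}\,(g^*B)^kH^d\le M(g^*B)^{k-1}H^d\le L_1(g^*B)^{k-1}H^d,$$
so $s_{k-1}/s_k\le c_2$. By the Khovanskii--Teissier inequalities, $s_j/s_{j+1}\le c_2$ for all $j<k$. Hence $s_0/s_1\ge c_1c_2^{1-k}$, and \eqref{siu} gives $L_i\succeq M\succeq\frac1nc_1c_2^{1-k}g^*B$. Let $i\to\infty$.
\end{proof}

Let $f:X\to Z$ be a fibration and $F$ its fiber through a generic point $x$. For a $\Q$-divisor $L$ put
$$\delta(L):=\sup\{\mult_x(G|_F)\mid 0\le G\sim_\Q L,\ F\not\subseteq\Supp G\},$$
with $\sup\emptyset=0$. This number is the same for all generic $x$.

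\begin{theorem}\label{key}
If $f:X\to Z$ is a maximal fibration below $D$, then $\delta(L_i)\to0$ for every sequence of $\Q$-divisors $L_i$ whose classes tend to that of $D$.
\end{theorem}

\begin{proof}
Adding an ample divisor does not decrease $\delta$, so we may assume that $(L_i)$ is an approximating sequence. Let $(f,B)$ lie below $D$, with $B/b$ very ample for some $b\in\Q_{>0}$. Apply Proposition \ref{weak} to $D+f^*B$. Since $2D\succeq D+f^*B$, the resulting fibration lies below $D$, and so it factors through $f$. Thus, for each rational $t\in(0,b]$,
\begin{equation}\label{contain}
F\subseteq\B(L_i+f^*B;x,t)\qquad(i\gg0).
\end{equation}
Suppose that $\delta(L_i)>t$ for such an $i$. For some divisible $m$ there is then $s\in H^0(X,mL_i)$ with $s|_F\ne0$ and $\ord_x(s|_F)\ge q:=tm$.

Choose analytic coordinates $(z,w)$ at $x$ with $f(z,w)=z$, and a basis $(e_l)$ of $H^0(X,mL_i)$. The evaluation map on relative $(q-1)$-jets has constant rank near the generic point $x$. So there are holomorphic functions $a_l(z)$ with $\sum a_l(0)e_l=s$ and $\sum a_l(z)e_l\in(w)^q$. Since $mB$ generates $(q-1)$-jets, we can choose $b_l\in H^0(Z,mB)$ congruent to $a_l$ modulo $(z)^q$ in a local trivialization. The section $\sum f^*b_l\cdot e_l$ of $m(L_i+f^*B)$ has order at least $q$ at $x$ and restricts to $s|_F\ne0$. This contradicts \eqref{contain}.
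\end{proof}

\subsection{Subsheaves of direct images}

A fibration $f:X'\to Z$ on a model $\mu:X'\to X$ is \emph{neat} if every prime divisor whose image in $Z$ has codimension at least two is $\mu$-exceptional. By flattening and resolution, any fibration becomes neat on suitable higher models of $X'$ and $Z$.

\begin{lemma}\label{wronski}
Let $f$ be neat. There is an ample divisor $H$ on $X'$ with the following property. Let $mL$ be integral, and let $\mc G$ be a coherent subsheaf, of rank $\rho>0$, of the subsheaf of $f_*\mc O(mL)$ generated by global sections. Then
$$\mu_*\big(L+\delta(L)H\big)\succeq\frac1{m\rho}\,\mu_*f^*c_1(\mc G).$$
\end{lemma}

\begin{proof}
Let $d$ be the relative dimension. Choose a very ample $H$ and sections $\xi_1,\dots,\xi_d$ of $T_{X'}(H)$ that are killed by $df$ and generically span the relative tangent space. Work over the open set $Z^0$ where $\mc G$ is locally free. Put $\mc K_0=f^*\mc G$, and define $\mc K_{j+1}$ inductively as the kernel of
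$$\mc K_j\to\mc O(mL+jH)^{\oplus d^j},\qquad \sum_l a_l\otimes s_l\mapsto\Big(\sum_la_l\,\xi_{i_1}\cdots\xi_{i_j}(s_l)\Big)_{i_1,\dots,i_j}.$$
The formula is read in local trivializations of $mL$ and $H$. It is well defined on the tensor product because the $\xi_i$ kill functions from $Z$. A change of trivializations adds only terms with fewer derivatives, and these vanish on $\mc K_j$. So the local maps glue.

At a very general point $x$, the value of a section of $\mc K_j$ is an element of $H^0(X'|F,mL)$ of order at least $j$ at $x$. Hence $\mc K_{q+1}=0$ for $q=\lfloor m\delta(L)\rfloor$. If $\mc K_j/\mc K_{j+1}$ has rank $r_j$, then $r_j(mL+jH)-c_1(\mc K_j/\mc K_{j+1})$ is an effective class. Summing over $j$, we see that $\rho(mL+qH)-f^*c_1(\mc G)$ is effective on $f^{-1}(Z^0)$. All divisors outside this open set are $\mu$-exceptional, so the claim follows by pushing forward.
\end{proof}

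The point of the next result is that its error term does not involve the rank.

\begin{proposition}\label{restrict}
Let $Z$ have dimension $k\ge2$. Let $A$ be very ample, and let $N\ge2$ be such that $S^NH^0(A)\to H^0(NA)$ is onto. Let $\mc E$ be a globally generated torsion-free sheaf of rank $r$ with $\ch_2(\mc E)A^{k-2}\ge0$. Let $C$ be a general intersection of $k-1$ members of $|NA|$, and let $\lambda_1>0$ be the maximal slope of $\mc E|_C$.

Suppose that $0<\eta<1/2$, $\theta>0$, and that the Harder--Narasimhan piece of $\mc E|_C$ with slopes at least $(1-\eta)\lambda_1$ has rank at least $\theta r$. Then $\mc E$ has a saturated subsheaf $\mc G$ of rank $\rho\ge\theta r$ with
$$\frac{c_1(\mc G)\cdot C}{\rho}\ge\Big(1-2\eta-\frac{k}{\theta\eta N}\Big)\lambda_1.$$
\end{proposition}

\begin{proof}
Let $\mc C\subset Z\times|NA|^{k-1}$ be the incidence variety, and $p:\mc C\to Z$ the projection. It is a fiber product of $k-1$ copies of the bundle of lines in
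$$\mc M:=\ker\big(H^0(NA)\otimes\mc O_Z\to\mc O_Z(NA)\big).$$
Let $h_j$ be the hyperplane class of the $j$-th factor $|NA|$. Extend the Harder--Narasimhan filtration on the generic curve to a filtration $0=\mc F_0\subset\dots\subset\mc F_l=p^*\mc E$ by saturated subsheaves. Its quotients have ranks $r_a$ and slopes $\lambda_1>\dots>\lambda_l\ge0$ on $C$. By symmetry in the factors,
$$c_1(\mc F_a)=p^*g_a-b_a(h_1+\dots+h_{k-1}),\qquad b_0=b_l=0.$$
We have $b_a\ge0$, because $p^*\mc E$ is trivial on a general fiber of $p$.

Restrict to the surface $\Sigma\subseteq\mc C$ obtained by fixing general members $H_2,\dots,H_{k-1}$ and letting $H_1$ move in a general pencil. It is a blow-up of $S=H_2\cap\dots\cap H_{k-1}$, fibered in curves $C$. As $\Sigma$ is cut out by general members of free systems, the filtration restricts to one with torsion-free quotients. Their first Chern classes are $p^*\gamma_a-(b_a-b_{a-1})C$, where $\gamma_a=g_a-g_{a-1}$ and $\gamma_aC=r_a\lambda_a$.

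These quotients are semistable for the nef class $C$, so they satisfy Bogomolov's inequality $2\ch_2\le c_1^2/r_a$ (see \cite[Theorem 5.1]{GKP}). The Hodge index theorem on $S$ gives $\gamma_a^2S\le r_a^2\lambda_a^2/(N^kA^k)$. Summing over $a$, we obtain
$$0\le2\ch_2(\mc E)\cdot S\le\frac{r\lambda_1^2}{N^kA^k}-2\sum_{a<l}b_a(\lambda_a-\lambda_{a+1}).$$
For $0\le\lambda\le\lambda_1$, let $a(\lambda)$ be the largest $a$ with $\lambda_a\ge\lambda$. The last sum equals $\int_0^{\lambda_1}b_{a(\lambda)}\,d\lambda$. Hence for some $\lambda\in[(1-2\eta)\lambda_1,(1-\eta)\lambda_1]$, the index $a=a(\lambda)$ satisfies
\begin{equation}\label{bbound}
b_a\le\frac{r\lambda_1}{2\eta N^kA^k}.
\end{equation}
The rank $\rho$ of $\mc F_a$ is at least $\theta r$, and $g_aC\ge\rho(1-2\eta)\lambda_1$.

The bundle $\mc M(A)$ is globally generated. Indeed, its fiber at $z$ is spanned by the elements $(u(z)u'-u'(z)u)w$ with $u,u'\in H^0(A)$ and $w\in S^{N-1}H^0(A)$. Its rank exceeds $k$, so general sections vanish nowhere. Taking $k-1$ of them gives a section $\zeta:Z\to\mc C$ with $\zeta^*h_j=A$, whose image meets the open set where $\mc F_a$ is a subbundle. Let $\mc G\subseteq\mc E$ be the saturated subsheaf that agrees generically with $\zeta^*\mc F_a$.

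Over the locus where $\mc E$ is locally free, the map $\det\mc F_a\to p^*\bigwedge^\rho\mc E$ extends across codimension two. Its pullback by $\zeta$ is nonzero and factors through $\det\mc G$ in codimension one. Thus $c_1(\mc G)\succeq g_a-(k-1)b_aA$. Intersect with $C$, and use \eqref{bbound} and $AC=N^{k-1}A^k$.
\end{proof}

\section{Limiting Okounkov bodies for arbitrary flags}\label{sec-main}

\subsection{Basic properties}

Fix a flag over $X$. It defines a valuation $v:\C(X)^*\to\Z^n$, where $\Z^n$ is ordered lexicographically. We evaluate $v$ on divisors on any model by using local equations at its center. Let $\Delta(\xi)$ denote the resulting limiting body of a pseudoeffective class $\xi$.

The sets $\Delta(\xi)$ are nonempty and compact, and they are the fibers of a closed convex cone over the pseudoeffective cone. On the model carrying the flag this is \cite[Theorem B]{LM}. It then holds on every model. Indeed, on any higher model we can resolve in turn the centers of $v_1$, of $(v_1,v_2)$, and so on. This produces a flag whose valuation differs from $v$ by an automorphism of $\Z^n$. We will use the following consequences.

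\begin{itemize}
\item[(F1)] $\Delta(\xi)+\Delta(\xi')\subseteq\Delta(\xi+\xi')$. So if $\xi\succeq\xi'$, then $\Delta(\xi)$ contains a translate of $\Delta(\xi')$.
\item[(F2)] If $G_i\ge0$ and $[G_i]\to\xi$, then every limit point of $v(G_i)$ lies in $\Delta(\xi)$.
\item[(F3)] If $\xi_i\succeq\xi$ and $\xi_i\to\xi$, then $\Delta(\xi_i)\to\Delta(\xi)$ in the Hausdorff metric. Thus $\Delta(\xi)$ is invariant under pullback to a model. Also, for an approximating sequence $(L_i)$, each point of $\Delta(\xi)$ is a limit of vectors $v(G_i)$ with $0\le G_i\sim_\Q L_i$.
\end{itemize}

\begin{proposition}\label{lower}
If $(f,B)$ lies below $D$ and its base $Z$ has dimension $k$, then $\Delta(D)$ contains a $k$-dimensional convex set that spans a translate of a rational subspace and has lattice volume at least $B^k/k!$.
\end{proposition}

\begin{proof}
Functions with linearly independent values are algebraically independent, so $\Lambda=v(\C(Z)^*)$ has rank at most $k$. Let $\Delta_B\subseteq\Lambda_\R$ be the closure of the set of all $v(\varphi)/m$, where $\varphi\in\C(Z)^*$ and $\operatorname{div}\varphi+mB\ge0$. It is convex, and $\Delta(D)$ contains a translate of it by (F1) and (F2). By \cite[Lemma 1.4]{LM}, $v$ takes exactly $h^0(mB)$ values on $H^0(Z,mB)\setminus\{0\}$. So $m\Delta_B$ contains at least $(1+o(1))m^kB^k/k!$ lattice points for divisible $m$. The claim follows.
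\end{proof}

\subsection{The dimension}

\begin{proof}[Proof of Theorem \ref{A}]
Put $k=\kf(D)$. Every body has dimension at least $k$ by Proposition \ref{lower}. It has dimension at most $\nu(D)$ by \cite[Theorem 1.1]{CP}, applied on the model carrying the flag. If $\nu(D)=n$, then $D$ is big and $k=n$. So it remains to prove (1) and (2). Fix a maximal fibration $f$, with base $Z$, and an approximating sequence $(L_i)$ on $X$. By Theorem \ref{key}, $\delta_i:=\delta(L_i)\to0$.

(1) Let $x$ be generic, so that $f$ is a smooth morphism near $x$. A subspace and a complete flag of a vector space have a common adapted basis. So we can choose coordinates $y_1,\dots,y_n$ at $x$ and a set $J$ of $k$ indices with two properties. The linear flag is cut out successively by $y_1,y_2,\dots$, and the $y_l$ with $l\in J$ are pulled back from coordinates $z$ on $Z$.

Let $0\ne s\in H^0(X,mL_i)$. Then $v(s)=(|\beta|,\beta_1,\dots,\beta_{n-1})$ for a monomial $y^\beta$ of lowest degree in $s$. Expand $s=\sum z^\alpha s_\alpha$ as in Lemma \ref{expand}, and take $\alpha$ with $s_\alpha\ne0$ and $|\alpha|$ minimal. The coefficient of $z^\alpha$ in the Taylor series of $s$ is $s_\alpha|_F$. Therefore $|\beta|\le|\alpha|+m\delta_i$, while $\sum_{l\in J}\beta_l\ge|\alpha|$. It follows that $\sum_{l\notin J}\beta_l\le m\delta_i$. By (F3), $\Delta(D)$ lies in a subspace of dimension $k$.

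(2) Put $c=n-j$. Choose equations $h_1,\dots,h_c\in H^0(X,H)$ of $W$ adapted to the linear flag. Choose a very general section $h_0$ that does not vanish at the point of the flag on $W$. Blowing up the base locus of $\langle h_0,\dots,h_c\rangle$ gives a morphism to $\P^c$ with $W$ as a fiber. Since $W$ is very general, this is a generic fiber once $\K$ is enlarged by the field of definition of the linear system.

Apply Lemma \ref{expand} to this morphism, with $z_l=h_l/h_0$. On the blow-up along $W$, write $z_c=u_1$ and $z_l=u_1u_{l+1}$ for $l<c$. The first $c$ members of the flag are cut out successively by $u_1,\dots,u_c$. Hence, for $0\ne s\in H^0(X,mL_i)$,
$$v(s)=\big(|\alpha|,\alpha_1,\dots,\alpha_{c-1},\,v_{W_\bullet}(s_\alpha|_W)\big)$$
for some $\alpha$ with $|\alpha|=\ord_Ws$, where $W_\bullet$ is the flag on $W$.

As $j\ge k$ and $W$ is general, $W$ dominates $Z$. So for very general $x\in W$, the section $s$ is nonzero on the fiber $F$ of $f$ through $x$, and
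$$|\alpha|\le\ord_x(s|_F)\le m\delta_i.$$
Thus $\Delta(D)\subseteq\{0\}^c\times\R^j$.

The formula for $v(s)$ also shows that the projection of $\Delta(L_i)$ to $\R^j$ is the Okounkov body of the restricted series $\bigoplus_mH^0(X|W,mL_i)$. Since $W\not\subseteq\B_+(L_i)$, that body has volume $\vol_{X|W}(L_i)/j!$ by \cite[Theorem 2.13, Lemma 2.16]{LM}. By (F3), $\Delta(D)$ has volume $\vol^+_{X|W}(D)/j!$. This is positive by \eqref{nu}.
\end{proof}

\subsection{The least volume}

\begin{proof}[Proof of Theorem \ref{Bthm}]
Proposition \ref{lower} gives the rationality assertion and the inequality $\ge$. Together with Theorem \ref{A}(1), it also shows that $V:=\vf(D)$ is finite. The case $k=0$ is trivial, and the case $k=n$ is Fujita approximation. Assume $0<k<n$, put $d=n-k$, and fix $\eps\in(0,1)$. We construct a flag whose body has dimension $k$ and lattice volume at most $(1+\eps)^kV/k!$.

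\emph{Step 1: choices.} If $k=1$, choose any maximal fibration and go to Step 2. Otherwise choose a rational $\eta>0$ with $(1-4\eta)(1+\eps)\ge1+\eps/2$. Put $\theta=\frac12(\eta/2)^d$ and $R=2^{k+1}/\theta$. Choose $t\in(0,1)$ such that
$$\gamma:=kt\eps/2-c(k,R)t^2\in(0,1).$$
Next choose a neat maximal fibration $f:X'\to Z$ and an ample $A$, with $(f,A)$ below $D$ and
\begin{equation}\label{almost}
(1+\gamma)A^k>V.
\end{equation}
This is possible because on a higher model of the base, a nef and big class is a limit of ample classes below it. After scaling $D$ and $A$ together, we may assume that $A$ is very ample. Finally choose $N$ as in Proposition \ref{restrict} with $k/(\theta\eta N)\le\eta$.

Consider the closed convex set
$$\mc D:=\{B\in N^1(Z)_\R\mid D\succeq\mu_*f^*B\},$$
which contains $A$. We claim that
\begin{equation}\label{volD}
\vol(B)\le V\quad\text{for all }B\in\mc D.
\end{equation}
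Indeed, let $B$ be big and let $B'\preceq B$ be an ample Fujita approximation on a model of $Z$. Let $f'$ be the induced fibration on a model $\mu'$ of $X$. Then $D\succeq\mu'_*f'^*B'$, and $\mu'^*\mu'_*f'^*B'\ge f'^*B'$ by the negativity lemma. So $(f',B')$ lies below $D$, and \eqref{volD} follows.

\emph{Step 2: the flag.} Take very general $H_1,\dots,H_{k-1}\in|NA|$, with intersection $C$; if $k=1$, then $C=Z$. Take a very general $x\in f^{-1}(C)$, and let $F$ be the fiber over $z=f(x)$. On the blow-up of $X'$ at $x$, take the strict transforms of
$$f^{-1}(H_1)\supset f^{-1}(H_1\cap H_2)\supset\dots\supset f^{-1}(C)\supset F.$$
Continue with the exceptional divisor $\P^{d-1}$ of the blown-up fiber and a linear flag in it.

Choose coordinates $(z_1,\dots,z_k,w_1,\dots,w_d)$ adapted to these data. The monomial $z^\alpha w^\beta$ has value $(\alpha,|\alpha|+|\beta|,\beta_1,\dots,\beta_{d-1})$. Let $(L_i)$ be an approximating sequence on $X'$, and let $0\neq s\in H^0(X',mL_i)$. In the monomial computing $v(s)$, the exponent $\alpha$ is the lexicographically first one with $s_\alpha\ne0$ in Lemma \ref{expand}, and $|\beta|=\ord_x(s_\alpha|_F)\le m\delta(L_i)$. By Theorem \ref{key},
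$$\Delta(D)\subseteq\{(a,\ a_1+\dots+a_k,\ 0,\dots,0)\mid a\in\R_{\ge0}^k\}.$$
So $\Delta(D)$ has dimension $k$, and its lattice volume is the Euclidean volume of its projection $\Delta'\subset\R^k_{\geq0}$.

If $k=1$, then $\mu^*D\succeq aF$ for each $a\in\Delta'$. Hence $\Delta'\subseteq[0,V]$, and we are done. For $k\ge2$ we will prove that
\begin{equation}\label{simplex}
\ell(a):=a_k+N^kA^k(a_1+\dots+a_{k-1})\le(1+\eps)N^{k-1}A^k\quad\text{on }\Delta'.
\end{equation}
This suffices, because the simplex so defined has volume $(1+\eps)^kA^k/k!$ and $A^k\le V$.

\emph{Step 3: a subsheaf of large slope.} Suppose that \eqref{simplex} fails. For each large $i$, some $s\in H^0(X',m_0L_{i+1})$ has first exponent $\alpha$ with $\ell(\alpha/m_0)>(1+\eps)N^{k-1}A^k$. Let $X''$ be a model of $X'$ carrying $M_0=M_{m_0}(L_{i+1})$. Since $L_i-L_{i+1}$ is big, there is a $\Q$-divisor $M$ on $X''$, defined over $\K$, with $M-M_0$ ample and $L_i-M$ effective up to $\Q$-linear equivalence.

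The preimages in $X''$ of the varieties $H_1\cap\dots\cap H_j$ and of $z$ are smooth and irreducible. Denote the last two by $X_C$ and $F$. Let $\tau$ be the largest number with $M|_{X_C}\succeq\tau F$. View $s$ as a section of $m_0M_0$, and successively divide by the equations of the $H_j$ and restrict. This gives
$$\tau\ge\ell(\alpha/m_0)>(1+\eps)N^{k-1}A^k.$$
On the other hand, $\tau$ is bounded independently of $i$, because $\tau FH^d\le L_1(Nf^*A)^{k-1}H^d$ for a fixed ample $H$ on $X'$.

Let $\mc E_m$ be the direct image on $Z$ of $\mc O(mM)$, with $m$ large and divisible. As $M$ is ample, $\mc E_m$ is a globally generated subsheaf of $f_*\mc O(mL_i)$, and its formation commutes with restriction to $C$. Its rank $r$ is asymptotic to a constant times $m^d$. By Grothendieck--Riemann--Roch,
$$\ch_2(\mc E_m)A^{k-2}=\frac{m^{d+2}}{(d+2)!}M^{d+2}(f^*A)^{k-2}+O(m^{d+1})>0.$$
The curve $C$ is general for $\mc E_m$, since this sheaf is defined over $\K$.

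Let $\lambda_1$ be the maximal slope of $\mc E_m|_C$. By Riemann--Roch, $\mc E_m|_C(-jz)$ has a nonzero section for $j=\lfloor\lambda_1\rfloor-g(C)$. Hence $\lambda_1\le\tau m+g(C)+1$. Choose a rational $\tau'<\tau$ with $(1-\eta/2)\tau'>(1-\eta)\tau$. The divisor $M|_{X_C}-\tau'F$ is big, and multiplication by a section of its $(1-\eta/2)m$-th multiple gives an injection
$$\mc E_{\eta m/2}|_C\otimes\mc O_C\big((1-\eta/2)\tau'm\,z\big)\hookrightarrow\mc E_m|_C.$$
For large $m$, the source has rank at least $\theta r$, and all its slopes are at least $(1-\eta)\max\{\lambda_1,\tau m\}$. So $\lambda_1\ge(1-\eta)\tau m$, and Proposition \ref{restrict} applies. It gives a saturated $\mc G\subseteq\mc E_m$ of rank $\rho\ge\theta r$ with
\begin{equation}\label{large}
\frac{c_1(\mc G)A^{k-1}}{m\rho}\ge\frac{(1-3\eta)(1-\eta)\tau}{N^{k-1}}\ge\Big(1+\frac\eps2\Big)A^k.
\end{equation}

\emph{Step 4: the contradiction.} Put $P_i=c_1(\mc E_m)/(m\rho)$ and $Q_i=c_1(\mc E_m/\mc G)/(m\rho)$. These classes are movable, since both sheaves are torsion-free and globally generated. They are bounded, since $Q_iC\le P_iC\le(\tau+1)/\theta$. After passing to a subsequence, they converge to movable classes $P$ and $Q$.

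Apply Lemma \ref{wronski} to $\mc G$ and to $\mc E_m$, and note that $c_1(\mc E_m)/(mr)\succeq\theta P_i$. By Theorem \ref{key}, we obtain $P-Q\in\mc D$ and $\theta P\in\mc D$. Now \eqref{almost}, \eqref{volD} and Lemma \ref{perturb} give
$$2A^k>V\ge\vol\big(\tfrac12(A+\theta P)\big)\ge2^{-k}\theta PA^{k-1}.$$
Thus $QA^{k-1}\le PA^{k-1}<RA^k$. By \eqref{large} and Lemma \ref{perturb}, the class $(1-t)A+t(P-Q)\in\mc D$ has volume at least $(1+\gamma)A^k>V$. This contradicts \eqref{volD} and proves \eqref{simplex}.
\end{proof}

\subsection{Abundant divisors}

We use the following facts on the divisorial Zariski decomposition $\xi=P_\sigma(\xi)+N_\sigma(\xi)$ of a pseudoeffective class.

\begin{itemize}
\item[(Z1)] The coefficients of $N_\sigma$ are lower semicontinuous, and do not increase when a nef class is added. If $0\le E\le N_\sigma(\xi)$, then $\xi-E$ is pseudoeffective with negative part $N_\sigma(\xi)-E$ \cite[III.1]{N}.
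\item[(Z2)] For a surjective morphism $h$, a class $\xi$ is pseudoeffective if and only if $h^*\xi$ is, and then $N_\sigma(h^*\xi)\ge h^*N_\sigma(\xi)$ \cite[II.5.6, III.5.16]{N}.
\item[(Z3)] Let $f$ be a fibration and $E$ an effective vertical divisor. Suppose that each prime divisor of the base is dominated by a prime divisor not in $\Supp E$. Then $E\le N_\sigma(f^*\xi+E)$ for pseudoeffective $\xi$ \cite[Lemma 2.16]{GL}.
\end{itemize}

By (Z1), a nef class $\preceq\xi$ is also $\preceq P_\sigma(\xi)$. Moreover, if $G_i\ge0$, $[G_i]\to\xi$ and $E\le N_\sigma(\xi)$, then
\begin{equation}\label{lsc}
G_i\ge(1-\eps_i)E\quad\text{for some }\eps_i\to0.
\end{equation}
With (F1)--(F3), this shows that $\Delta(\xi)$ is a translate of $\Delta(P_\sigma(\xi))$.

\begin{proposition}\label{formula}
Let $f:X\to Z$ be a fibration, $k=\dim Z$, and $B$ a big divisor on $Z$. For any flag over $X$, define $I$ and $\iota$ by $f$. Then $|I|=k$ and $k!\vol_{\R^I}(\pr_I\Delta(f^*B))=\iota\vol(B)$.
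\end{proposition}

\begin{proof}
We use induction on $n$; the case $k=0$ is trivial. By (F1) and homogeneity we may assume that $B$ is rational. A divisorial valuation restricts to a trivial or divisorial valuation of $\C(Z)$. So, on higher models, the center $Y$ of $v_1$ is a smooth divisor, and $W=f(Y)$ is either $Z$ or a smooth divisor. Let $v'$ be the valuation of $\C(Y)$ given by the rest of the flag, and let $\Delta'$ denote its limiting bodies. If $\ord_YG=t$, then
$$v(G)=t\,v(Y)+\big(0,v'((G-tY)|_Y)\big).$$
Put $I'=I\setminus\{1\}$, and let $\iota'$ be the product of the factors of $\iota$ with $i\ge2$. Apply the induction hypothesis to a model of the Stein factorization of $Y\to W$. It gives $|I'|=\dim W$, hence $|I|=k$. It also gives, for every big $\Theta$ on a model of $W$,
\begin{equation}\label{ind}
(\dim W)!\,\vol\big(\pr_{I'}\Delta'(f^*\Theta)\big)=d_1\iota'\vol(\Theta).
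\end{equation}

Let $\Delta_t$ be the slice of $\Delta(f^*B)$ with first coordinate $t$. If it is nonempty, then $t\ge\mult_YN_\sigma(f^*B)$ and $f^*B\succeq tY$. When $W=Z$, restriction to a general fiber forces $t=0$, and we set $B_0=B$ and $E_0=0$. When $W$ is a divisor, write
$$f^*B-tY=f^*B_t+E_t,\qquad B_t=B-\tfrac t{e_1}W,\qquad E_t=\tfrac t{e_1}f^*W-tY\ge0.$$
Take an ample $A$ with $B_t+A$ pseudoeffective. By (Z3) and (Z1),
$$E_t\le N_\sigma(f^*(B_t+A)+E_t)\le N_\sigma(f^*B_t+E_t),$$
so $B_t$ is pseudoeffective. Thus $t/e_1$ lies in $[a,b]$, where $a=\mult_WN_\sigma(B)$ and $b=\max\{s\mid B\succeq sW\}$. For $a<s<b$ we have $W\not\subseteq\B_+(B-sW)$, and
$$\vol(B)=k\int_a^b\vol_{Z|W}(B-sW)\,ds$$
by \cite[Corollary 4.25]{LM}. By Fubini's theorem and continuity, it now suffices to prove
\begin{equation}\label{slice}
(\dim W)!\,\vol(\pr_{I'}\Delta_t)=d_1\iota'\vol_{Z|W}(B_t)
\end{equation}
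for $t=0$ in the first case, and for rational $t\in(e_1a,e_1b)$ in the second.

Let $M=M_m(B_t)$ on a model $Z_m$ of $Z$, and let $\Phi$ be $1/m$ times the fixed part. Take a model $X_m$ of $X$ with a morphism $f_m:X_m\to Z_m$, on which the strict transform $Y_m$ of $Y$ is smooth. For ample $H$ on $X_m$, sections of high multiples of $(f_m^*M+\eps H)|_{Y_m}$ extend to $X_m$. Add $f_m^*\Phi$ and the pullback of $tY+E_t$ to the divisors of the extensions, and let $\eps\to0$. By (F2), $\Delta_t$ contains a translate of $\Delta'(f_m^*M|_{Y_m})$.

For the other direction we use asymptotic multiplier ideals. There is a divisor $H_0$ such that $\mc J(\|mB_t\|)(mB_t+H_0)$ is globally generated for all divisible $m$ \cite[Corollary 11.2.13]{Laz}. Since $W\not\subseteq\B_+(B_t)$, some $m_0B_t-H_0$ is linearly equivalent to an effective $G_0$ not containing $W$. Then $\mc J(\|mB_t\|)(-G_0)$ lies in the base ideal of $|mB_t|$ for divisible $m>m_0$. Enlarge $G_0$ to make it ample, still not containing $W$. By subadditivity, the base ideal of $|lmB_t|$ lies in $\mc J(\|mB_t\|)^l$ for all $l$. So the negative part of $B_t$ on $Z_m$ is at least $\Phi-G_0/m$. By (Z1)--(Z3), on $X_m$ we get
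$$E:=f_m^*(\Phi-G_0/m)+E_t\le N_\sigma(f^*B-tY),$$
where $E_t$ and $f^*B-tY$ are pulled back. The support of $E$ does not contain $Y_m$.

A point of $\Delta_t$ is a limit of vectors $v(G_i)$, with $G_i\ge0$ on $X$, $[G_i]\to f^*B$ and $t_i=\ord_YG_i\to t$. By \eqref{lsc}, the divisors $G_i-t_iY-(1-\eps_i)E$ on $X_m$ are effective. Restricting them to $Y_m$, we see that $\Delta_t$ lies in a translate of $\Delta'(f_m^*(M+G_0/m)|_{Y_m})$.

On the strict transform of $W$, the volume of $M$ tends to $\vol_{Z|W}(B_t)$ as $m\to\infty$ \cite[Theorem 2.13]{ELMNP}. So does that of $M+G_0/m$, since the mixed products of the nef classes $M$ and $G_0$ are bounded. Now \eqref{slice} follows from \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Theorem \ref{A} gives $(1)\Leftrightarrow(2)$. If (3) holds, then a resolved Iitaka fibration of $D'$ lies below $D$, which gives (2).

Assume (2), and put $k=\nu(D)$. The big case is clear, so let $k<n$. We may assume that a maximal pair $(f,A)$ is defined on $X$. Let $H$ be ample, $(L_i)$ an approximating sequence, and $M=M_m(L_i)$. The class $(M+f^*A)/2$ is nef and $\preceq L_i$. Hence
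$$2^{-k-1}M(f^*A)^kH^{n-k-1}\le\langle L_i^{k+1}\rangle H^{n-k-1}.$$
Let $m\to\infty$ and then $i\to\infty$. The right side tends to zero, and the pushforward of $M$ tends to $P=P_\sigma(D)$. So the pseudoeffective class $P|_F$ has degree zero on a very general fiber $F$. Therefore $P$ is numerically trivial on the smooth fibers.

Lehmann \cite[Theorem 1.3]{Leh} proved that a pseudoeffective divisor $P$ which is numerically trivial on a general fiber satisfies $P_\sigma(\mu^*P)\equiv P_\sigma(g^*B)$. Here $\mu$ is a model, $g$ is birationally equivalent to $f$, and $B$ is an $\R$-Cartier divisor on its base. By (Z1) and (Z2),
$$P_\sigma(\mu^*D)\equiv P_\sigma(g^*B),$$
and this relation persists on higher models. In particular we may assume that the base is smooth.

It follows that for ample $A'$ on a model of the base, we have $\mu^*D\succeq g^*A'$ if and only if $B\succeq A'$. So $B$ is big, and $\vf(D)=\vol(B)$ by Lemma \ref{unique} and Fujita approximation. Also $\Delta(D)$ is a translate of $\Delta(g^*B)$. The volume formula now follows from Proposition \ref{formula}.

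Finally, write $B\equiv A'+E$ with $A'$ an effective ample $\Q$-divisor and $E\ge0$. Then $N_\sigma(g^*B)\le g^*E$, so
$$D'=\mu_*\big(g^*A'+g^*E-N_\sigma(g^*B)+N_\sigma(\mu^*D)\big)$$
is effective and numerically equivalent to $D$. It satisfies $k\le\kappa(D')\le\kf(D)=k$, which proves (3).
\end{proof}

\section{Examples}\label{sec-ex}

The interval in Theorem \ref{A} can contain every integer from $0$ to $n-1$.

\begin{example}\label{ex-abelian}
Let $X$ be a simple abelian $n$-fold, $n\ge2$, with multiplication by a totally real field of degree $n$. It carries a nef $\R$-divisor $D$ with $\nu(D)=n-1$. Every nonzero effective divisor on $X$ is ample, so $\kf(D)=0$. Thus $D$ has limiting bodies of all dimensions $0,\dots,n-1$.

On $X\times\P^1$, let $D_1$ be the sum of the pullbacks of $D$ and of a point. Restricting to a very general $X\times\{\mathrm{pt}\}$ shows that $\kf(D_1)=1$, and that no effective divisor is numerically equivalent to $D_1$. So $\kappa_{\max}(D_1)=-\infty$, although every limiting body of $D_1$ has positive dimension. For $n=2$, this shows that the surface formula of \cite{CPW1} does not extend to threefolds.
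\end{example}

The next example shows that infinitesimal flags do not suffice in Theorem \ref{Bthm}.

\begin{example}\label{ex-volume}
Let $\mc P$ be a non-torsion line bundle of degree zero on an elliptic curve $E$, and let $Z=\P^1\times\P^1$. Put
$$X=\P_{E\times Z}\big(\mc P\boxtimes\mc O(1,0)\ \oplus\ \mc O_E\boxtimes\mc O(0,1)\big).$$
Let $D$ be the tautological class and $f:X\to Z$ the projection. For $a,b\ge0$, we have $D\succeq f^*\mc O(a,b)$ exactly when $a+b\le1$. On a fiber $F=\P_E(\mc P\oplus\mc O_E)$, the class $D|_F$ is nef of square zero and has degree zero on only two curves. So $\kf(D|_F)=0$, and $f$ is maximal. As $f$ is flat, divisors on higher models of $Z$ can be pushed forward, and
$$\kf(D)=2,\qquad\vf(D)=\max_{a+b\le1}2ab=\tfrac12.$$
The infimum in Theorem \ref{Bthm} is therefore $1/4$.

Now take an infinitesimal flag at a very general point $x$, and let $z_1,z_2$ be affine coordinates on $Z$ centered at $f(x)$. Let $\Theta$ be the pullback of a divisor of degree two on $E$. The summands of $H^0(X,mD+\Theta)$ provide sections with leading forms $z_1^jz_2^{m-j}$ for all $0\le j\le m$, as well as a section that is nonzero at $x$. By (F2), $\Delta(D)$ contains $0$ and $v(z')$ for every nonzero linear form $z'$ in $z_1,z_2$. These points span a lattice triangle, so $\vol_\Z(\Delta(D))\ge1/2$.
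\end{example}

\end{document}
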